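\documentclass[a4paper,10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\DeclareMathOperator{\DC}{DC}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wt}{wt}
\newcommand{\eps}{\varepsilon}

\title{Chirotopes with few triangulations: a Motzkin lower bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that a planar point set in general position, or more generally a chirotope, with $h$ extreme and $i$ interior elements has at least $\sum_j\binom{h-3}{j}M_{i+j}$ triangulations, where $M_k$ is the $k$th Motzkin number. This is the exact minimum whenever $i\le h$, and we describe all equality cases. In particular, the double circle is the unique minimizer among chirotopes on $2k$ elements of which at least $k$ are extreme. We also show that every chirotope on $n$ elements has $\Omega(\tau^n)$ triangulations for an absolute constant $\tau>3$. The best previous bound for point sets was $\Omega(2.631^n)$.
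\end{abstract}

\section{Introduction}

The \emph{chirotope} of a finite planar point set records, for each ordered triple of points, whether it turns counterclockwise ($+1$) or clockwise ($-1$). These signs determine which segments cross, and hence the triangulations of the point set. Bouvel, F\'eray, Goaoc and Koechlin~\cite{BFGK} recently used a decomposition of chirotopes to estimate the number of triangulations of the \emph{double circle} $\DC_k$, which consists of the vertices of a convex $k$-gon and of one interior point very near the midpoint of each side. After simplifying the constant, their Theorem~4.1 reads
\begin{equation}\label{eq:DC}
\tr(\DC_k)\sim \frac{27\sqrt{21}}{49\sqrt{\pi}}\;12^{k-2}\,k^{-3/2},
\end{equation}
where $\tr(\chi)$ stands for the number of triangulations of $\chi$. This number matters because the double circle is conjectured to have the fewest triangulations among all sets of $2k$ points.

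Here we pass from the enumeration for this one configuration to an inequality for all chirotopes, of which the double circle is an equality case. There are three main results.
\begin{itemize}
\item We bound $\tr(\chi)$ from below in terms of the numbers of extreme and interior elements of $\chi$ (Theorem~\ref{thm:main}).
\item We determine when the bound is attained (Theorem~\ref{thm:equality}). This proves the double circle conjecture, in exact form and with uniqueness, for chirotopes on $2k$ elements with at least $k$ extreme ones (Corollary~\ref{cor:DC}).
\item We show that the bound can be increased by an exponential factor as soon as the proportion of extreme elements stays below a constant smaller than $1/2$ (Theorem~\ref{thm:gain}). The base of the general lower bound thereby rises from $2.631$ to more than $3$ (Corollary~\ref{cor:tau}).
\end{itemize}

\noindent
All point sets below are in {\bf general position}, and a triangulation always {\bf uses every point}, unless it is explicitly called partial.

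\subsection{Context and related work}

\paragraph{Abstract chirotopes.}
We use the conventions of~\cite{BFGK}. A \emph{chirotope} is an alternating map $\chi$ from the triples of distinct elements of a finite set to $\{-1,1\}$ that obeys Knuth's interiority and transitivity axioms~\cite{Knuth}. Sides of a line, crossings of segments and membership in a triangle are read off from the signs, as they are for points. A \emph{triangulation} is a maximal set of pairwise non-crossing segments. A \emph{hull edge} is a segment with all other elements on the same side. The endpoints of hull edges are \emph{extreme}, and the other elements are \emph{interior}.

We rely on the following standard facts. An element is interior if and only if it lies in a triangle spanned by three others. The hull edges form a cycle, and this cycle, traversed counterclockwise, gives the orientations of all triples of extreme elements~\cite{Knuth}. Finally, every chirotope with at most eight elements comes from a point set~\cite{GP}, so that statements about at most eight elements can be verified in the plane. We write $\chi_{|B}$ for the restriction of $\chi$ to $B$, and $\chi-u$ for the result of deleting $u$.

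\paragraph{The minimum number of triangulations.}
The double circle conjecture is due to Aichholzer, Hurtado and Noy~\cite{AHN}. It predicts that the minimum number of triangulations of $n$ points grows like $\sqrt{12}^{\,n}\approx 3.464^n$. To our knowledge, the best lower bound so far is $\Omega(2.631^n)$, by Aichholzer, Alvarez, Hackl, Pilz, Speckmann and Vogtenhuber~\cite{AAH}. These authors also found the minimum for $n\le 15$, and proved that generalized configurations attaining the minimum have at most $n/2$ extreme points.

\paragraph{Almost convex polygons.}
Hurtado and Noy~\cite{HN} counted by inclusion--exclusion the triangulations of a convex polygon with additional points near its sides. Asinowski, Krattenthaler and Mansour~\cite{AKM} obtained the asymptotics of such numbers; in fact~\eqref{eq:DC} also follows from their formula~(7.4). Thus the numbers in our bound are known for $i\le h$. What we prove is that no configuration goes below them.

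\paragraph{Partial triangulations.}
The work closest to ours is that of Kupavskii, Volostnov and Yarovikov~\cite{KVY} on \emph{partial} triangulations, in which interior points may be left unused. They proved that $n$ points have at least $C_{n-2}$ partial triangulations, where $C_k$ is the $k$th Catalan number, and that equality characterizes what they call quasi-convex sets. Fern\'andez and Santos~\cite{FS} extended the inequality to regular subdivisions.

We take from~\cite{KVY} the scheme of the induction: sort the triangulations by the polygonal line formed by the neighbors of an extreme point, cut this line into maximal concave pieces, triangulate under each piece separately, and compare using supermultiplicativity. Their count rests on a bijection between all monotone polygonal lines and all sign vectors. Many of these lines are unavailable when every point must be used. We replace the bijection by a partition of the Boolean lattice into intervals (Lemma~\ref{lem:partition}), and we compensate for the missing lines by keeping track of the elements that become extreme.

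\subsection{Our results}

\paragraph{A bound for each size of the convex hull.}
Let $M_0,M_1,M_2,\ldots=1,1,2,4,9,21,\ldots$ be the Motzkin numbers. For $h\ge3$ and $i\ge0$, put
\begin{equation}\label{eq:m}
m(h,i)=\sum_{j=0}^{h-3}\binom{h-3}{j}M_{i+j}=\sum_{j=0}^{i}(-1)^j\binom{i}{j}C_{h+i-2-j}.
\end{equation}
In Section~\ref{sec:count} we show that a chirotope with $h$ extreme and $i$ interior elements satisfies
\[
\tr(\chi)\ \ge\ m(h,i)\ \sim\ \frac{4^h\,3^i}{16\sqrt\pi\,(h+4i/3)^{3/2}}\qquad(h+i\to\infty).
\]
In particular, $n$ elements always have at least $M_{n-3}=\Theta(3^nn^{-3/2})$ triangulations. The proof involves no computer calculation.

\paragraph{Minimality of the double circle.}
In Section~\ref{sec:equality} we prove that equality holds exactly for the chirotopes of convex $h$-gons with one point near the midpoint of each of $i$ sides. For $h=i=k$ this leaves only the double circle, whose numbers of triangulations are $m(k,k)=4,30,250,2236,\ldots$ for $k=3,4,5,6,\ldots$

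\paragraph{Few extreme elements.}
For $i>h$ the inequality is therefore strict. In Section~\ref{sec:gain} we amplify this strictness along the induction, and obtain an exponential gain when $h/n$ stays below a constant smaller than $1/2$.

\paragraph{What is not proved.}
The double circle conjecture remains open for $h<n/2$. Our constant $\tau$ is not made explicit, and the proof only places it slightly above $3$.

\section{Roofs of rooted chirotopes}\label{sec:roofs}

In this section, $\chi$ is a chirotope on $n=N+3\ge3$ elements, and $u$ is an extreme element, called the \emph{root}. We describe a family of triangulations of $\chi$ built from triangulations of smaller chirotopes.

\subsection{The order around the root}

Declare $a<b$ when $\chi(u,a,b)=1$. This is a total order on the non-root elements, since a cycle of length three would put $u$ inside a triangle. We name these elements $0,1,\dots,N+1$ in increasing order, and we use interval notation for sets of consecutive elements. For $a<b$, an element is \emph{above} the line $ab$ if it is on the same side as $u$, and \emph{below} otherwise. If $a<c<b$, we say that the segment $ab$ \emph{passes under} $c$ when $c$ is above it, and \emph{passes over} $c$ when $c$ is below it.

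In a realization, a projective transformation sends $u$ to infinity in the upward direction, and these words take their usual meaning. The following facts can then be checked on at most six points at a time.
\begin{itemize}
\item[(F1)] The segment $uc$ crosses $ab$ if and only if $ab$ passes over $c$. Segments $ab$ and $cd$ with $a<b\le c<d$ do not cross.
\item[(F2)] A non-root element is interior in $\chi$ if and only if some segment passes under it.
\item[(F3)] An element $c$ of an interval $I$ is interior in $\chi_{|I}$ if and only if one segment of $I$ passes under $c$ and another one passes over $c$.
\end{itemize}
In particular, $0$ and $N+1$ are extreme in $\chi$, and the two ends of $I$ are extreme in $\chi_{|I}$.

\subsection{Roofs, peaks and valleys}

\begin{definition}
A \emph{roof} of an interval $I=[a,b]$, with $a<b$, is a subset $L=\{a=c_0<c_1<\dots<c_k=b\}$ such that each segment $c_jc_{j+1}$ passes over all elements strictly between $c_j$ and $c_{j+1}$. These segments are the \emph{edges} of $L$. For $0<j<k$, the element $c_j$ is a \emph{peak} if $c_{j-1}c_{j+1}$ passes under it, and a \emph{valley} otherwise. We write $V(L)$ for the set of valleys.
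\end{definition}

\begin{lemma}\label{lem:hull}
Each interval $I=[a,b]$ with $a<b$ has exactly one roof without valleys. Its edges are hull edges of $\chi_{|I}$. Its peaks are the elements of $I\setminus\{a,b\}$ over which no segment of $I$ passes.
\end{lemma}
\begin{proof}
The set $I$ itself is a roof, and removing a valley from a roof leaves a roof. This gives existence.

Let $L$ be a roof without valleys. If $c<d<e<f$, with $d$ above $ce$ and $e$ above $df$, then both $d$ and $e$ are above $cf$. Applying this repeatedly, we see that in any triple of elements of $L$ the middle one is above the segment joining the other two. So, given an edge $cc'$, all other elements of $L$ are below the line $cc'$. The same holds for the elements of $I\setminus L$, since each has an edge of $L$ passing over it. Hence $cc'$ is a hull edge of $\chi_{|I}$, and no segment of $I$ passes over $c$ or $c'$. As some edge passes over each element of $I\setminus L$, the description of the peaks follows, and with it uniqueness.
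\end{proof}

From now on, a roof is a roof of $[0,N+1]$ unless another interval is specified.

\begin{lemma}\label{lem:partition}
For each $R\subseteq[1,N]$ there is exactly one roof $L_R$ with $V(L_R)\subseteq R\subseteq L_R$. Thus, for a given roof $L$, the sets $R$ with $L_R=L$ are the sets $V(L)\cup S$, where $S$ is any set of peaks of $L$.
\end{lemma}
\begin{proof}
The condition says that $L_R$ contains $R$, and that it restricts to a roof without valleys on each interval between consecutive elements of $R\cup\{0,N+1\}$. Apply Lemma~\ref{lem:hull} to these intervals.
\end{proof}

\subsection{Triangulations under a roof}

The \emph{blocks} of a roof $L$ are the closed intervals between consecutive elements of $V(L)\cup\{0,N+1\}$. We write $\mathcal B(L)$ for the set of blocks. A block with two elements is regarded as having two extreme elements and one triangulation. The next statement is the construction of~\cite{KVY}, restricted to roofs and phrased for chirotopes.

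\begin{proposition}\label{prop:blocks}
We have
\[
\tr(\chi)\ \ge\ \sum_{L\text{ roof}}\ \prod_{B\in\mathcal B(L)}\tr(\chi_{|B}).
\]
If equality holds, then for each roof $L$, every triangulation of $\chi$ in which the set of neighbors of $u$ is $L$ contains a triangulation of each block of $L$.
\end{proposition}
\begin{proof}
Choose a roof $L$ and a triangulation $T_B$ of each block $B$. Consider the union of the $T_B$ and of the segments $uc$, $c\in L$. No segment of a block passes over an element of $L$, by Lemma~\ref{lem:hull}. So this union is non-crossing by (F1), and we extend it in an arbitrary way to a triangulation $T$ of $\chi$.

Each edge of $L$ is a hull edge of its block $B$, and therefore belongs to $T_B$. If $c\notin L$, then $uc$ crosses one of these edges. Hence $L$ is exactly the set of neighbors of $u$ in $T$. Moreover $T_B$ is, by maximality, the set of segments of $T$ with both endpoints in $B$. The map $(L,(T_B))\mapsto T$ is thus injective. In case of equality it is bijective, which gives the second assertion.
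\end{proof}

\section{Counting triangulations with Motzkin paths}\label{sec:count}

This section is devoted to the following inequality.

\begin{theorem}\label{thm:main}
Every chirotope with $h\ge3$ extreme and $i$ interior elements has at least $m(h,i)$ triangulations.
\end{theorem}

\subsection{Weights of words}

Let $\psi$ be the linear form on $\mathbb R[x]$ with $\psi(x^k)=C_k$, and set $y=x-1$. We apply $\psi$ to a word in the letters $x,y$ by reading the word as a product. The letter $x$ will stand for an extreme element and $y$ for an interior one.

Recall that $M_k$ counts the \emph{Motzkin paths} of length $k$: these have up, down and level steps, start and end at height $0$, and never go below height $0$. The Riordan number $\rho_k$ counts those with no level step at height $0$. The classical identities $C_{k+1}=\sum_j\binom kjM_j$ and $M_k=\rho_k+\rho_{k+1}$ (see~\cite{Bernhart}) give, by binomial inversion and then by induction on $k$,
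\[
\psi(xy^k)=M_k,\qquad \psi(y^k)=\rho_k .
\]
Expanding $x^{h-3}=(y+1)^{h-3}$, or else $y^i=(x-1)^i$, shows that both sums in~\eqref{eq:m} are equal to
\begin{equation}\label{eq:mpsi}
m(h,i)=\psi(x^{h-2}y^i).
\end{equation}
Accordingly, we put $m(2,0)=1$.

Let $w=w_1\cdots w_N$ be a word and let $R\subseteq[1,N]$. Erasing the letters at the positions in $R$ cuts $w$ into $|R|+1$ factors, some of which may be empty. We let $\wt(R)$ be the product of the values of $\psi$ on these factors.

\begin{lemma}\label{lem:words}
We have $\psi(y)=0$, and $\psi(w)>0$ for every other word $w$. Moreover, for every word $w$ of length $N$,
\begin{equation}\label{eq:sumR}
\psi(xw)=\sum_{R\subseteq[1,N]}\wt(R),
\end{equation}
and for all words $\alpha,\beta$,
\begin{equation}\label{eq:split}
\psi(\alpha x\beta)\ \ge\ \psi(\alpha y\beta)+\psi(\alpha)\psi(\beta).
\end{equation}
The last inequality is strict if $\alpha$ and $\beta$ are both nonempty.
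\end{lemma}
\begin{proof}
A \emph{$w$-path} is a Motzkin path with one step per letter of $w$, in which some level steps are marked, marks being allowed only at letters $x$. Call it \emph{reduced} if it has no unmarked level step at height $0$. Expand each letter $x$ of $w$ as $y+1$, and interpret the choice of $1$ as a marked step. This shows that $\psi(xw)$ counts the $w$-paths and that $\psi(w)$ counts the reduced ones.

For words of length at least two, the path made of an up step, level steps and a final down step is reduced. For shorter words the first assertion is immediate. Sorting the $w$-paths by the set $R$ of positions of their unmarked level steps at height $0$ gives~\eqref{eq:sumR}.

Finally, $\psi(\alpha x\beta)=\psi(\alpha y\beta)+\psi(\alpha\beta)$, and concatenation of reduced paths gives $\psi(\alpha\beta)\ge\psi(\alpha)\psi(\beta)$. If $\alpha$ and $\beta$ are nonempty, the reduced path just exhibited is not such a concatenation.
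\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proofmain}

We argue by induction on the number of elements, starting from the trivial case of two elements. Choose a root $u$ and use the notation of Section~\ref{sec:roofs}. Let $w=w_1\cdots w_N$, where $w_j=x$ if $j$ is extreme in $\chi$ and $w_j=y$ otherwise. This word has $h-3$ letters $x$, so that $\psi(xw)=m(h,i)$.

Fix a roof $L$. By (F2), its peaks carry the letter $y$. To each block $B=[a,b]$ we attach two words, indexed by the elements strictly between $a$ and $b$:
\begin{itemize}
\item the word $w_B$ is $w_{a+1}\cdots w_{b-1}$, with the letter of each peak changed to $x$;
\item the word $\widehat w_B$ has $x$ at the extreme elements of $\chi_{|B}$, and $y$ elsewhere.
\end{itemize}
Extreme elements of $\chi$ remain extreme in $\chi_{|B}$, and the peaks in $B$ are extreme in $\chi_{|B}$ by Lemma~\ref{lem:hull}. So $\widehat w_B$ arises from $w_B$ by changing some letters $y$ to $x$. We claim that
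\begin{equation}\label{eq:chain}
\prod_{B\in\mathcal B(L)}\tr(\chi_{|B})
\ \ge\ \prod_{B\in\mathcal B(L)}\psi(\widehat w_B)
\ \ge\ \prod_{B\in\mathcal B(L)}\psi(w_B)
\ \ge\ \sum_{R\,:\,L_R=L}\wt(R).
\end{equation}
The first inequality is the induction hypothesis, in the form~\eqref{eq:mpsi}. The second holds because, by~\eqref{eq:split}, changing $y$ to $x$ does not decrease $\psi$. For the third, apply~\eqref{eq:split} at each peak in turn. Each application produces two terms: in one the original letter $y$ is restored, and in the other the letter is erased and the word is cut there. We end up with the sum of $\wt(V(L)\cup S)$ over all sets $S$ of peaks, which is the right-hand side by Lemma~\ref{lem:partition}.

Now sum~\eqref{eq:chain} over all roofs. Each $R\subseteq[1,N]$ appears exactly once, so Proposition~\ref{prop:blocks} and~\eqref{eq:sumR} give
\[
\tr(\chi)\ \ge\ \sum_{R\subseteq[1,N]}\wt(R)=\psi(xw)=m(h,i).
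\]
This proves the theorem.\qed

\begin{remark}
The partial triangulations of a point set are the triangulations of its subsets that contain all extreme points. Summing Theorem~\ref{thm:main} over these subsets gives the lower bound $\sum_j\binom ij m(h,j)=\psi(x^{h-2}(y+1)^i)=C_{h+i-2}$. The theorem thus implies the inequality of~\cite{KVY}.
\end{remark}

\subsection{Asymptotic size of the bound}

The next estimate is essentially formula (7.4) of~\cite{AKM}. We include a proof because we need it for all proportions of the two letters.

\begin{lemma}\label{lem:asymp}
As $a+b\to\infty$, we have
\[
\psi(x^ay^b)\sim\frac{4^a3^b}{\sqrt\pi\,(a+4b/3)^{3/2}} .
\]
Consequently there are constants $c_1,c_2>0$ such that, for all $(a,b)\ne(0,1)$,
\begin{equation}\label{eq:twosided}
c_1\,\frac{4^a3^b}{(a+b+1)^{3/2}}\ \le\ \psi(x^ay^b)\ \le\ c_2\,\frac{4^a3^b}{(a+b+1)^{3/2}} .
\end{equation}
\end{lemma}
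\begin{proof}
The usual integral formula for the Catalan numbers gives
\[
\psi(x^ay^b)=\frac1{2\pi}\int_0^4t^a(t-1)^b\sqrt{\frac{4-t}{t}}\,dt .
\]
The interval $[0,1]$ contributes at most $1$ in absolute value. With $\lambda=a/4+b/3$ and $t=4-s/\lambda$, the interval $[1,4]$ contributes
\[
\frac{4^a3^b}{2\pi\lambda^{3/2}}\int_0^{3\lambda}\Big(1-\frac s{4\lambda}\Big)^a\Big(1-\frac s{3\lambda}\Big)^b\sqrt{\frac{s}{4-s/\lambda}}\;ds .
\]
The integrand is at most $e^{-s}\sqrt s$ and tends to $e^{-s}\sqrt s/2$. By dominated convergence the integral tends to $\sqrt\pi/4$, which gives the equivalent. The bounds~\eqref{eq:twosided} follow, since the finitely many remaining values are positive by Lemma~\ref{lem:words}.
\end{proof}

For $h\ge3$ and $i\ge1$, the relation $x=y+1$ gives
\begin{equation}\label{eq:mono}
m(h+1,i-1)=m(h,i)+m(h,i-1)>m(h,i).
\end{equation}
For a fixed number of elements, the bound is therefore smallest when $h=3$.

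\begin{corollary}
Every chirotope on $n\ge3$ elements has at least $M_{n-3}\sim\dfrac{3^n}{6\sqrt{3\pi}\,n^{3/2}}$ triangulations.
\end{corollary}

\section{Equality cases and the double circle}\label{sec:equality}

Following~\cite{KVY}, an interior element $p$ is \emph{close} to a segment $st$ if $p$ lies in the triangle $str$ for every element $r\notin\{p,s,t\}$. A chirotope is \emph{quasi-convex} if each of its interior elements is close to some segment.

\begin{theorem}\label{thm:equality}
A chirotope with $h\ge3$ extreme and $i$ interior elements has exactly $m(h,i)$ triangulations if and only if it is quasi-convex. Such chirotopes exist if and only if $i\le h$.
\end{theorem}

We prove the two directions separately. Both use the following properties of an element $p$ close to $st$.
\begin{itemize}
\item[(C1)] The segment $st$ is a hull edge, and no other element is close to it. Indeed, all other elements are on the same side of $st$ as $p$, and we cannot have both $p$ in $stq$ and $q$ in $stp$.
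\item[(C2)] Every triangle containing $p$ has $s$ and $t$ among its vertices. Indeed, the line $pt$ separates $s$ from all the remaining elements, so a triangle containing $p$ must use $s$. The same argument applies to $t$.
\end{itemize}

\subsection{Quasi-convex chirotopes}

\begin{lemma}\label{lem:quasi}
The quasi-convex chirotopes with $h$ extreme and $i$ interior elements are the chirotopes of convex $h$-gons with one interior point sufficiently near the midpoint of each of $i$ distinct sides. They have $m(h,i)$ triangulations.
\end{lemma}
\begin{proof}
These point sets are quasi-convex. Conversely, let $\chi$ be quasi-convex, and assign to each interior element a hull edge to which it is close. By (C1) the assignment is injective, so one of the point sets of the statement has the same counterclockwise hull cycle and the same assignment. It remains to see that these data determine the orientation of every triple.

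We use induction on the number of interior elements in the triple. If there are none, the hull cycle gives the orientation. If the triple contains an interior element together with an endpoint of its edge, the definition of closeness gives the orientation. Otherwise, write the triple as $(p,q,r)$, with $p$ interior and assigned to $st$. If $r$ were in the triangle $stq$, then by (C2) its edge would either contain $q$ or be $st$, and both are excluded. Likewise $q$ is not in $str$. Since $st$ is a hull edge, the elements $s,t,q,r$ form a convex quadrilateral having $st$ as a side, and $s,t$ are on the same side of the line $qr$. As $p$ lies in $stq$, we get $\chi(p,q,r)=\chi(s,q,r)$, and the last triple has fewer interior elements.

The count is the argument of Hurtado and Noy~\cite{HN}. The two segments joining an interior point to the endpoints of its side are crossed by no segment. Moving each interior point just across its side therefore identifies the triangulations with those of a convex $(h+i)$-gon that avoid $i$ given non-crossing diagonals, each of which cuts off one vertex. Any $j$ of these diagonals lie together in $C_{h+i-2-j}$ triangulations, so inclusion--exclusion yields the second sum in~\eqref{eq:m}.
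\end{proof}

\subsection{Proof of Theorem~\ref{thm:equality}}

In view of Lemma~\ref{lem:quasi}, we only have to show that $\tr(\chi)=m(h,i)$ forces $\chi$ to be quasi-convex. We use induction on $n=h+i$. For $n\le4$ every chirotope is quasi-convex. The same is true for $n=5$: an interior point lies in exactly two of the four triangles spanned by the other points, and it is close to their common side.

Let $n\ge6$. For every choice of the root, equality holds in Proposition~\ref{prop:blocks}, and throughout~\eqref{eq:chain} for every roof. The roof $L_\emptyset$ has the single block $[0,N+1]$. By the induction hypothesis, $\chi-u$ is thus quasi-convex for every extreme element $u$. Let $p$ be an interior element of $\chi$. We distinguish three cases.

\paragraph{Case 1: $p$ is extreme in $\chi-u$ for some extreme element $u$.}
Take $u$ as the root. By (F2) and (F3), no segment passes over $p$, so $p$ is a peak of $L_\emptyset$. If $1<p<N$, then applying~\eqref{eq:split} first at $p$ makes the last inequality of~\eqref{eq:chain} strict for $L_\emptyset$. Hence $p=1$ or $p=N$, say $p=1$. Every segment $0r$ with $r>1$ passes under $p$, which means that $p$ lies in the triangle $u0r$. So $p$ is close to $u0$.

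\paragraph{Case 2: Case 1 does not apply, and $n\ge7$.}
Choose an extreme element $u$. In $\chi-u$, the element $p$ is close to some segment $st$, and it suffices to show that $p$ lies in $stu$. This is clear if $s,t,u$ are the only extreme elements of $\chi$. Otherwise, let $v\notin\{s,t,u\}$ be extreme. There are at least two elements $r\notin\{p,s,t,u,v\}$, and $p$ lies in $str$ for each of them. By (C2), the segment to which $p$ is close in $\chi-v$ can only be $st$. Hence $p$ lies in $stu$.

\paragraph{Case 3: Case 1 does not apply, and $n=6$.}
We show that this cannot happen, working in a realization. The point $p$ stays interior after the deletion of any other point, since deleting an interior point does not change the convex hull. Choose a root $u$, so that the other points are $0,\dots,4$. Deleting $0$ makes $1$ extreme and deleting $4$ makes $3$ extreme, so $p=2$. By (F3), some segment passes over $2$. Hence $2\notin L_\emptyset$, and $2$ is a valley of $L=L_{\{2\}}$, whose blocks are $B=[0,2]$ and $[2,4]$.

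Let $e$ be any segment passing under $2$. As the polygonal line $L$ is concave on both blocks, $e$ lies weakly below it. So $e$, the edges of $L$ and the segments $uc$ with $c\in L$ extend to a triangulation, in which the set of neighbors of $u$ is $L$. By Proposition~\ref{prop:blocks}, this triangulation contains the triangle $012$. Therefore no segment passing under $2$ crosses $02$ or $12$.

By (F2) applied to $\chi-0$ and to $\chi-1$, there are $b,b'\in\{3,4\}$ such that $1b$ and $0b'$ pass under $2$. If $1$ is above $02$, then $1b$ crosses $02$. If $1$ is extreme in $\chi$, then $0b'$ passes over $1$ and crosses $12$. The only remaining possibility is that $1$ is interior and below $02$. But then $w_B=y$, so $\psi(w_B)=0$, and the second inequality of~\eqref{eq:chain} is strict. This contradiction completes the proof.\qed

\subsection{The double circle}

\begin{corollary}\label{cor:DC}
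Let $k\ge3$, and let $\chi$ be a chirotope on $2k$ elements, at least $k$ of which are extreme. Then
\[
\tr(\chi)\ \ge\ \tr(\DC_k)=\sum_{j=0}^{k-3}\binom{k-3}{j}M_{k+j}\ \sim\ \frac{27\sqrt{21}}{49\sqrt{\pi}}\;12^{k-2}\,k^{-3/2},
\]
and $\tr(\chi)=\tr(\DC_k)$ only if $\chi$ is $\DC_k$ up to relabeling.
\end{corollary}
\begin{proof}
Theorem~\ref{thm:main} and~\eqref{eq:mono} give $\tr(\chi)\ge m(k,k)$. Equality requires $h=k$ and, by Theorem~\ref{thm:equality}, that $\chi$ be quasi-convex. By Lemma~\ref{lem:quasi}, the only such chirotope is $\DC_k$, and it has $m(k,k)$ triangulations. The equivalent is Lemma~\ref{lem:asymp} with $a=k-2$ and $b=k$.
\end{proof}

\section{Chirotopes with few extreme elements}\label{sec:gain}

We have seen that $m(h,i)$ is the true minimum when $h\ge n/2$. We now show that $1/2$ is also the threshold at the exponential scale.

\begin{theorem}\label{thm:gain}
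Let $0<\eta<1/2$. For all sufficiently small $\eps>0$, every chirotope with $n$ elements, $h$ of which are extreme, satisfies
\[
\tr(\chi)\ \ge\ m(h,n-h)\,e^{\eps(\eta n-h)} .
\]
\end{theorem}

Take $\eta=1/4$ and $\eps\le\log(4/3)$. By~\eqref{eq:twosided}, the right-hand side is at least a constant times $3^ne^{\eps n/4}n^{-3/2}$, whatever the value of $h$. This gives the announced general bound.

\begin{corollary}\label{cor:tau}
There is a constant $\tau>3$ such that every chirotope on $n$ elements, and in particular every set of $n$ points in general position, has $\Omega(\tau^n)$ triangulations.
\end{corollary}

To prove the theorem, we repeat the induction of Section~\ref{sec:proofmain} with the additional exponential factor. Each step loses, on average, a bounded multiple of $\eps$ in the exponent. We recover this loss by adding to the exponent a concave function of $n$, which rewards the cutting of a chirotope into two large blocks.

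\subsection{Perturbed weights and random cuts}

For a word $\alpha$ with $a$ letters $x$, let $\psi_\eps(\alpha)=e^{-\eps\max(a,1)}\psi(\alpha)$.

\begin{lemma}\label{lem:perturbed}
There is an absolute constant $K$ such that, for all sufficiently small $\eps>0$ and all words $\alpha,\beta$,
\[
\psi_\eps(\alpha x\beta)\ \ge\ \psi_\eps(\alpha y\beta)+e^{-K\eps}\,\psi_\eps(\alpha)\psi_\eps(\beta).
\]
\end{lemma}
\begin{proof}
Since $\psi(\alpha\beta)\ge\psi(\alpha)\psi(\beta)$ and $a\mapsto\max(a,1)$ is subadditive, we have $\psi_\eps(\alpha\beta)\ge\psi_\eps(\alpha)\psi_\eps(\beta)$. So it is enough to show that $\psi_\eps(x\gamma)\ge\psi_\eps(y\gamma)+e^{-K\eps}\psi_\eps(\gamma)$ for $\gamma=\alpha\beta$.

If $\gamma$ has no letter $x$, then $\psi_\eps(x\gamma)=\psi_\eps(y\gamma)+\psi_\eps(\gamma)$. Otherwise $\theta=\psi(y\gamma)/\psi(\gamma)$ is at most $3c_2/c_1$ by~\eqref{eq:twosided}, and the inequality reads $(\theta+1)(1-e^{-\eps})\le1-e^{-K\eps}$. With $K=3c_2/c_1+2$, the left-hand side is at most $(K-1)\eps$, which is less than $1-e^{-K\eps}$ for small $\eps$.
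\end{proof}

Given a word $w$ of length $N$, identity~\eqref{eq:sumR} lets us draw a random set $R\subseteq[1,N]$ with probability $\wt(R)/\psi(xw)$.

\begin{lemma}\label{lem:random}
There are absolute constants $c_3,c_4>0$ such that, for every word $w$,
\[
\mathbb E|R|\le c_3,\qquad\text{and}\qquad \mathbb P(R=\{j\})\ge c_4\,j^{-3/2}\quad\text{for }3\le j\le N-2 .
\]
\end{lemma}
\begin{proof}
Write $w=\alpha w_j\beta$. Applying~\eqref{eq:sumR} to $\alpha$ and $\beta$, and then~\eqref{eq:twosided}, we find
\[
\mathbb P(j\in R)=\frac{\psi(x\alpha)\psi(x\beta)}{\psi(xw)}=O\Big(\min(j,N+1-j)^{-3/2}\Big),
\]
with an absolute implied constant. The sum over $j$ is bounded. If $3\le j\le N-2$, neither $\alpha$ nor $\beta$ is the word $y$, so~\eqref{eq:twosided} gives
\[
\mathbb P(R=\{j\})=\frac{\psi(\alpha)\psi(\beta)}{\psi(xw)}\ \ge\ \frac{c_1^2}{16\,c_2}\,j^{-3/2}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:gain}}

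Let $\delta=1/2-\eta$. We first fix an integer $J\ge8$ so large that
\begin{equation}\label{eq:J}
\frac{c_1}{4c_2}\Big(\frac54\Big)^{J/2-1}\ge1
\qquad\text{and}\qquad
\delta c_4\,\frac{J/2-3}{\sqrt J}\ \ge\ 1+(K+3)c_3 .
\end{equation}
We then take $\eps$ small enough that Lemma~\ref{lem:perturbed} applies, that $e^{-\eps}\ge15/16$, and that $e^{3J\eps}\le1+4^{-3J}$. Put $g(n)=\eta n+\delta\min(n,J)$, so that $\eta n\le g(n)\le n/2$. We prove by induction on $n\ge2$ the stronger inequality
\begin{equation}\label{eq:goal}
\tr(\chi)\ \ge\ m\,e^{\eps(g(n)-h)},\qquad\text{where }m=m(h,n-h).
\end{equation}

\paragraph{Small chirotopes.}
Suppose $n\le3J$. If $h\ge n/2$, the exponent is at most $0$, and~\eqref{eq:goal} follows from Theorem~\ref{thm:main} (or is trivial, if $n=2$). If $h<n/2$, Theorems~\ref{thm:main} and~\ref{thm:equality} give $\tr(\chi)\ge m+1$. As $m\le C_{n-2}\le4^{3J}$, this is at least $me^{3J\eps}$, which suffices.

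From now on $n>3J$. We choose a root $u$ and use the notation of Section~\ref{sec:proofmain}.

\paragraph{If $L_\emptyset$ has more than $J/2$ peaks.}
These peaks are interior in $\chi$ and extreme in $\chi-u$, so the number $h'$ of extreme elements of $\chi-u$ satisfies $h'-h\ge J/2-1$. By~\eqref{eq:twosided},
\[
m(h',n-1-h')\ \ge\ \frac{c_1}{3c_2}\Big(\frac43\Big)^{h'-h}m .
\]
Proposition~\ref{prop:blocks} gives $\tr(\chi)\ge\tr(\chi-u)$. Using the induction hypothesis, $g(n-1)\ge g(n)-1$ and $e^{-\eps}\ge15/16$, we obtain
\[
\tr(\chi)\ \ge\ \frac{c_1}{4c_2}\Big(\frac54\Big)^{h'-h}\,m\,e^{\eps(g(n)-h)} ,
\]
and the first condition in~\eqref{eq:J} yields~\eqref{eq:goal}.

\paragraph{If $L_\emptyset$ has at most $J/2$ peaks.}
Fix a roof $L$, and let $G(L)=\sum_{B\in\mathcal B(L)}g(|B|)$. The number of extreme elements of a block $B$ is two more than the number of letters $x$ in $\widehat w_B$. The induction hypothesis therefore implies
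\[
\tr(\chi_{|B})\ \ge\ e^{\eps(g(|B|)-2)}\,\psi_\eps(\widehat w_B).
\]
We now follow the proof of~\eqref{eq:chain}, with Lemma~\ref{lem:perturbed} in place of~\eqref{eq:split}. The term indexed by $R$ comes from erasing at most $|R|$ peaks, and its $|R|+1$ factors contain at most $h-3$ letters $x$ in total. Hence
\[
\prod_{B\in\mathcal B(L)}\psi_\eps(\widehat w_B)\ \ge\ \sum_{R\,:\,L_R=L}e^{-K\eps|R|}\;e^{-\eps(h-3+|R|+1)}\,\wt(R).
\]
The roof $L_R$ has at most $|R|+1$ blocks. Summing over $L$ with Proposition~\ref{prop:blocks}, and then applying Jensen's inequality, we get
\begin{align*}
\tr(\chi)&\ \ge\ \sum_{R\subseteq[1,N]}\wt(R)\exp\Big(\eps\big(G(L_R)-h-(K+3)|R|\big)\Big)\\
&\ \ge\ m\,\exp\Big(\eps\big(\mathbb E\,G(L_R)-h-(K+3)c_3\big)\Big).
\end{align*}
It remains to show that $\mathbb E\,G(L_R)\ge g(n)+(K+3)c_3$.

The block sizes of any roof add up to at least $n-1\ge J$, so we always have $G(L_R)\ge g(n)-1$. Now let $j\in[3,J-1]$ with $j\notin L_\emptyset$; there are at least $J/2-3$ such $j$. The roof $L_{\{j\}}$ contains $j$, so it differs from $L_\emptyset$ and has a valley, which must be $j$. Its two blocks have sizes $j+1\le J$ and $n-1-j\ge J$, so that $G(L_{\{j\}})=g(n)+\delta(j+1)$. By Lemma~\ref{lem:random},
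\[
\mathbb E\,G(L_R)\ \ge\ g(n)-1+\sum_{j\in[3,J-1]\setminus L_\emptyset}\delta j\cdot c_4\,j^{-3/2}
\ \ge\ g(n)-1+\delta c_4\,\frac{J/2-3}{\sqrt J}.
\]
The second condition in~\eqref{eq:J} gives the required bound. This proves~\eqref{eq:goal}, and with it Theorem~\ref{thm:gain}.\qed

\section{About the remaining gap}

The exponential growth rate of the minimum number of triangulations is now known to be larger than $3$ and at most $\sqrt{12}$. By Corollary~\ref{cor:DC}, a counterexample to the double circle conjecture on $2k$ elements must have fewer than $k$ extreme elements. Our argument leaves two resources unused in that range. Proposition~\ref{prop:blocks} completes the region under the blocks in only one way, and it ignores all triangulations in which a segment passes under a valley and enters the convex hull of a block. We have not found an induction hypothesis that accounts for these triangulations well enough to reach $\sqrt{12}$.

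\end{document}
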